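\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[H\"older exponents at subcritical cocycles]{The H\"older exponents of the Lyapunov exponent at subcritical cocycles, for every irrational frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

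\begin{abstract}
We determine the pointwise H\"older exponents of the Lyapunov exponent at one-frequency $\SL(2,\R)$ cocycles that are subcritical in a strip of half-width $h$, for every irrational frequency $\alpha$. They fill $[\frac12,1]$ if $\beta(\alpha)<\pi h$ and $[0,1]$ if $\beta(\alpha)\ge\pi h$, and each of them is attained on a dense set. General moduli of continuity can be prescribed as well, down to the optimal logarithmic order $\pi h/(\beta(\alpha)-\pi h)$. The construction is a fibered Anosov--Katok scheme, which works for any number of frequencies with no arithmetic condition. Its optimality in one frequency comes from a renormalization by flat metrics.
\end{abstract}

\maketitle

\section{Introduction}

Fix a rationally independent $\alpha\in\T^d$. The solutions of $Hu=Eu$ for the quasi-periodic Schr\"odinger operator
\[
(Hu)_n=u_{n+1}+u_{n-1}+V(x+n\alpha)u_n
\]
are propagated by the matrices $S_E^V=\left(\begin{smallmatrix}E-V&-1\\1&0\end{smallmatrix}\right)$. More generally, a continuous map $A:\T^d\to\SL(2,\R)$ defines a cocycle over the translation by $\alpha$. Its iterates are $A_n(x)=A(x+(n-1)\alpha)\cdots A(x)$ and $A_{-n}(x)=A_n(x-n\alpha)^{-1}$, and its Lyapunov exponent is
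\[
L(A)=\lim_{n\to\infty}\frac1n\int_{\T^d}\log\|A_n(x)\|\,dx .
\]

Write $\|F\|_r$ for the supremum of $\|F(z)\|$ over $\max_i|\Im z_i|\le r$, and $R_\theta$ for the rotation of angle $2\pi\theta$. For $0<h\le\infty$, let $\cO_h$ be the set of cocycles that extend holomorphically to $\max_i|\Im z_i|<h$. The norms $\|\cdot\|_r$, $r<h$, make it a complete metric space. We use two subsets of $\cO_h$.
\begin{itemize}
\item $\cS_h$ is the set of \emph{subcritical} cocycles, for which $\frac1n\log\|A_n\|_r\to0$ for all $r<h$.
\item $\cE_h\subset\cS_h$ is the set of cocycles $Z(\cdot+\alpha)R_\theta Z(\cdot)^{-1}$, where $Z:\R^d\to\SL(2,\R)$ extends holomorphically to the same strip and is $\Z^d$-periodic up to sign.
\end{itemize}
A cocycle is \emph{almost reducible} ($\mathcal{AR}_\alpha$) if it has analytic conjugates that converge to a constant on some fixed strip. If it is not uniformly hyperbolic ($\mathcal{UH}_\alpha$), that constant is not hyperbolic, and so the cocycle lies in some $\cS_h$. For $d=1$ the converse is Avila's almost reducibility theorem \cite{A15,A10,A23}, so that $\mathcal{AR}_\alpha\setminus\mathcal{UH}_\alpha=\bigcup_h\cS_h$. The arithmetic of $\alpha$ enters through
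\[
\beta=\beta(\alpha)=\limsup_{|k|\to\infty}\frac{-\log\|\langle k,\alpha\rangle\|_\T}{|k|},\qquad |k|=\sum_i|k_i| .
\]
For $d=1$ this is $\limsup q_n^{-1}\log q_{n+1}$, where $p_n/q_n$ are the convergents of $\alpha$.

\subsection{H\"older exponents of the Lyapunov exponent}

The pointwise H\"older exponent of $L$ at $A$ is
\[
\kappa(A)=\liminf_{\|B-A\|_0\to0}\frac{\log|L(B)-L(A)|}{\log\|B-A\|_0},\qquad B\in C(\T^d,\SL(2,\R)).
\]
Karaliolios, Xu and Zhou \cite[Theorem 1.1]{KXZ} proved that if $\alpha$ is Diophantine and $\frac12<\kappa<1$, then $\kappa(A)=\kappa$ on a $C^\omega$-dense subset of $\mathcal{AR}_\alpha\setminus\mathcal{UH}_\alpha$. Li, You and Zhou \cite{LYZ} developed their construction further. They computed the local dimensions of the spectral measures for dense small potentials and for the subcritical almost Mathieu operator, and the level sets for the latter are studied in \cite{CLWZ}. These works all assume a Diophantine frequency.

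In the other direction, $\frac12$-H\"older bounds near constant cocycles are known for Diophantine $\alpha$ \cite{HA,AJ10} and for $\beta=0$ \cite{A08}; see \cite{LY} for small $\beta$. Avila, Last, Shamis and Zhou \cite{ALSZ} showed that H\"older continuity fails for the subcritical almost Mathieu operator when $\pi h<\beta/3$, where $2\pi h=-\log\lambda$.

Our main result settles the one-frequency problem for all frequencies and all strips.

\begin{Theorem}\label{main}
Let $\alpha\in\R\setminus\Q$ and $0<h\le\infty$, and put
\[
\mathcal K(\alpha,h)=\begin{cases}[\frac12,1]&\text{if }\beta(\alpha)<\pi h,\\ [0,1]&\text{if }\beta(\alpha)\ge\pi h.\end{cases}
\]
Then $\kappa(A)\in\mathcal K(\alpha,h)$ for every $A\in\cS_h$. For every $\kappa\in\mathcal K(\alpha,h)$, the set $\{A\in\cS_h:\kappa(A)=\kappa\}$ is dense in $\cS_h$.
\end{Theorem}

Let $h$ decrease. It follows that the exponents on $\mathcal{AR}_\alpha\setminus\mathcal{UH}_\alpha$ fill $[\frac12,1]$ if $\beta=0$ and $[0,1]$ if $\beta>0$, and that each of them occurs on a $C^\omega$-dense set. Thus for $d=1$ the conclusion of \cite[Theorem 1.1]{KXZ} needs no arithmetic condition at all.

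\subsection{Prescribed moduli of continuity}

By a \emph{modulus} we mean a continuous nondecreasing function $\phi:(0,1]\to(0,\infty)$ such that $\phi(t)\to0$ and $\phi(t)/t\to\infty$ as $t\to0$. Put
\[
\sigma(\phi)=\liminf_{t\to0}\frac{\log(1/\phi(t))}{\log\log(1/t)},\qquad \sigma_*=\frac{\pi h}{\beta-\pi h}\quad(\beta\ge\pi h),
\]
with $\sigma_*=0$ if $\beta=\infty$, and $\sigma_*=\infty$ if $\beta=\pi h<\infty$. Consider the two conditions
\begin{itemize}
\item[(P)] $\liminf_{t\to0}\phi(t)/\sqrt t=0$;
\item[(H)] $\beta\ge\pi h$, $\sigma(\phi)\ge\sigma_*$ and $\sigma(\phi)>0$.
\end{itemize}

\begin{Theorem}\label{moduli}
Let $d\ge1$, let $\alpha\in\T^d$ be rationally independent, and let $\phi$ be a modulus satisfying {\rm(P)} or {\rm(H)}. Then the closure $\overline{\cE_h}$ in $\cO_h$ has a dense subset of almost reducible cocycles $A\in\cS_h$ with
\begin{equation}\label{exact}
\limsup_{\|B-A\|_0\to0}\frac{|L(B)-L(A)|}{\phi(\|B-A\|_0)}=1 .
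\end{equation}
\end{Theorem}

This contains \cite[Theorem 1.1]{KXZ} in every dimension, in the following sharper form.

\begin{Corollary}\label{dioph}
Let $\alpha\in\T^d$ be Diophantine and let $\phi$ satisfy {\rm(P)}. Then \eqref{exact} holds on a $C^\omega$-dense subset of $\mathcal{AR}_\alpha\setminus\mathcal{UH}_\alpha$. In particular, so does $\kappa(A)=\kappa$ for each $\kappa\in[\frac12,1]$.
\end{Corollary}

\subsection{Density of reducible cocycles and the worst modulus}

In one frequency, Theorem \ref{moduli} applies to all of $\cS_h$. Moreover, the power $\frac12$ in (P) and the order $\sigma_*$ in (H) cannot be lowered.

\begin{Theorem}\label{sharp}
Let $\alpha\in\R\setminus\Q$ and $A\in\cS_h$. Write $\epsilon=\|B-A\|_0$, and let $\epsilon\to0$.
\begin{enumerate}
\item $A\in\overline{\cE_h}$.
\item If $\beta<\pi h$, then $L(B)\le\epsilon^{1/2-o(1)}$.
\item If $\pi h\le\beta<\infty$, then $L(B)=O\big((\log\frac1\epsilon)^{-\sigma}\big)$ for every $\sigma<\sigma_*$.
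\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not prove an analogue of Theorem \ref{sharp} for $d\ge2$ and non-Diophantine $\alpha$. In that case Theorem \ref{moduli} gives density only in the closure of the reducible cocycles. We do not know whether this closure contains $\mathcal{AR}_\alpha\setminus\mathcal{UH}_\alpha$.
\end{Remark}

\subsection{Schr\"odinger operators}

The exponents below $1$ can be realized by Schr\"odinger cocycles, and can be observed by varying only the energy. Write $L_V(E)=L(S_E^V)$, and let $N_V$ be the integrated density of states.

\begin{Theorem}\label{schr}
Let $\alpha\in\R\setminus\Q$, $S_E^V\in\cS_h$, $0<r<h$ and $\kappa\in\mathcal K(\alpha,h)\setminus\{1\}$. There are real analytic $V'$ with $\|V'-V\|_r$ arbitrarily small such that $S_E^{V'}\in\cS_r$ and
\[
\liminf_{t\to0}\frac{\log L_{V'}(E+t)}{\log|t|}
=\liminf_{t\downarrow0}\frac{\log\big(N_{V'}(E+t)-N_{V'}(E-t)\big)}{\log t}=\kappa .
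\]
\end{Theorem}

\subsection{Comments on the proofs}

As in \cite{AK,Ka,KXZ}, the cocycles of Theorem \ref{moduli} are limits of reducible ones. We do not compute the parameters of the construction. Each step follows a path of reducible cocycles, and the intermediate value theorem stops it just before the modulus $\phi$ is exceeded. Under (P), the path approaches a parabolic matrix, as in \cite{KXZ}. Under (H), it continues into an exponentially narrow band of a Hill operator. Narrow bands also cause the irregularity found in \cite{ALSZ}.

For Theorem \ref{sharp}, we view the cocycle as a $\Z^2$-action, as in the renormalization of \cite{AKr}. We make the generator $A_{q_n}$ a constant unitary matrix by solving a Dirichlet problem for flat metrics \cite{Do}. The generator $A_{q_{n+1}}$ then has a very short period, so it is exponentially close to a constant. The threshold $\pi h$ appears as the geometric mean of the sizes of two adjacent Fourier modes.

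The passage from almost invariant metrics to almost reducibility is the subject of \cite{IM}, and Lemma \ref{frame} is a quantitative statement of that kind. Lemma \ref{elim} is the elimination of nonresonant terms of Hou and You \cite{HY}. Theorem \ref{sharp}(1) is close to results in \cite{AFK,A10}; we prove it because we need the full strip.

\section{Lemmas from linear algebra}

\begin{Lemma}\label{la}
Let $0<b\le a$ and $\mu\ge\sqrt{ab}$. Let $C$ be a complex $2\times2$ matrix whose off-diagonal entries have modulus at most $a$. Suppose that $\|M_j-C\|\le b$ for all $j\ge1$, and that $\liminf\frac1n\log\|M_n\cdots M_1\|\le0$. Then the spectral radius $\varrho$ of $C$ is at most $1+15\mu$, and
\[
\|M_n\cdots M_1\|\le(1+a/\mu)e^{18\mu n}.
\]
\end{Lemma}

\begin{proof}
Write $C-\frac12(\tr C)I=\left(\begin{smallmatrix}p&u\\v&-p\end{smallmatrix}\right)$. Comparing Hilbert--Schmidt norms, the off-diagonal entry $\nu$ of a Schur form of $C$ satisfies
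\[
|\nu|^2=2|p|^2+|u|^2+|v|^2-2|p^2+uv|\le(|u|+|v|)^2\le4a^2 .
\]
Pass to the Schur form and conjugate by $\diag(\vartheta,1)$, where $\vartheta=\min(1,\mu/a)$. This distorts norms by at most $1/\vartheta\le1+a/\mu$. Since $\vartheta|\nu|\le2\mu$ and $b/\vartheta\le\mu$, every $M_j$ is now within $3\mu$ of the same matrix $\diag(d_1,d_2)$. We may assume $\varrho=|d_1|\ge|d_2|$.

If $|d_1|-|d_2|\le12\mu$, each $M_j$ multiplies all lengths by at least $\varrho-15\mu$. Otherwise each $M_j$ preserves the cone $|w_2|\le|w_1|$, and on it multiplies $|w_1|$ by at least $\varrho-6\mu$. In both cases the growth hypothesis forces $\varrho\le1+15\mu$. Hence $\|M_j\|\le1+18\mu$ in the new basis.
\end{proof}

\begin{Corollary}\label{ell}
In Lemma \ref{la}, suppose that $C\in\SL(2,\R)$. Then $R_\psi C$ is elliptic for some $|\psi|\le15\sqrt{ab}$.
\end{Corollary}

\begin{proof}
Take $\mu=\sqrt{ab}$. If $C$ is not elliptic, we may change its sign so that $2\le\tr C=\varrho+\varrho^{-1}\le2+(15\mu)^2$. For $\psi=\min(15\mu,\frac14)$, the mean of the traces of $R_{\pm\psi}C$ is $\cos(2\pi\psi)\tr C<2$. Now apply the intermediate value theorem.
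\end{proof}

\begin{Lemma}\label{lyap}
If $\eta\ge0$ and $\|A_n\|_0\le Ke^{\eta n}$ for all $n\ge0$, then $L(B)\le\eta+K\|B-A\|_0$ for every continuous $B$.
\end{Lemma}

\begin{proof}
The norms $|v|_x=\sup_{n\ge0}e^{-\eta n}\|A_n(x)v\|$ satisfy $\|v\|\le|v|_x\le K\|v\|$ and $|A(x)v|_{x+\alpha}\le e^\eta|v|_x$. Hence $|B(x)v|_{x+\alpha}\le(e^\eta+K\|B-A\|_0)|v|_x$.
\end{proof}

\section{A fibered Anosov--Katok construction}

In this section $d$ is arbitrary, and $\phi$ is a modulus satisfying (P) or (H).

\subsection{Paths of reducible cocycles}

\begin{Proposition}\label{path}
Let $0<r<h$, $\delta>0$ and $K\ge1$. There is a continuous path $(C^u)_{0\le u\le1}$ in $\cE_h$ with
\[
C^0=I,\qquad\|C^u-I\|_r<\delta,\qquad\sup_{u,n}\|C^u_n\|_0<\infty,
\]
and there are $t\in(0,1/K]$ and a continuous cocycle $C'$ with
\[
\|C'-C^1\|_0\le t/K,\qquad L(C')>2\phi(t).
\]
\end{Proposition}

\begin{proof}
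Fix $a\in(0,1]$ with $e^a-1<\delta$, and put $X_b=\left(\begin{smallmatrix}0&a\\-b&0\end{smallmatrix}\right)$. For $0<b_0<a$, let $\Gamma(b_0)$ be the following path of constants: first $e^{uX_a}$ for $0\le u\le1$, then $e^{X_b}$ as $b$ decreases from $a$ to $b_0$. These matrices are within $e^a-1$ of $I$. They are conjugate to rotations by diagonal matrices of norm at most $(a/b_0)^{1/4}$.

\smallskip
\textbf{Case (P).} Take the path $\Gamma(b_0)$ with $b_0=t/6K$, and take $C'=e^{X_{-b_0}}$. Then $\|C'-C^1\|\le2eb_0\le t/K$ and $L(C')=\sqrt{at/6K}$. By (P), this exceeds $2\phi(t)$ for some arbitrarily small $t$.

\smallskip
\textbf{Case (H).} Since $r<h$, we can choose $0<\sigma<\sigma(\phi)$ with $\beta\sigma/(1+\sigma)>\pi r$. Let $k\to\infty$ along a sequence that realizes $\beta$. Change signs so that $\omega:=\|\langle k,\alpha\rangle\|_\T\equiv\langle k,\alpha\rangle\pmod1$, and put $\Lambda=\omega^{-1/(1+\sigma)}$. Then
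\begin{equation}\label{par}
\Lambda\to\infty,\qquad\omega\Lambda=\Lambda^{-\sigma},\qquad\omega\Lambda e^{\pi r|k|}\to0 .
\end{equation}
For $0\le\lambda\le\Lambda$, consider Hill's equation
\[
f''=(V_\lambda-E)f,\qquad V_\lambda(s)=\lambda^2(1-\cos2\pi s).
\]
Let $Y(s)$ be its fundamental matrix in the variables $(f,f')$, with $Y(0)=I$. Put $M=Y(1)$ and $\Delta(E)=\tr M$.

The entire function $\Delta$ has order $\frac12$. Its zeros are the eigenvalues for the self-adjoint boundary condition $f(s+1)=if(s)$, so they are real \cite{MW}. Let $E_\lambda$ be the smallest one. By the min--max principle, $E_\lambda$ is continuous in $\lambda$, and $E_0=\pi^2/4$. A bump function of width $(1+\lambda)^{-1/2}$ centred at $0$ gives $0<E_\lambda=O(1+\lambda)$.

With $D=\diag(\sqrt{a/\omega},\sqrt{\omega/a})$ and $s=\langle k,z\rangle$, define the entire cocycle
\[
C^{\lambda,E}(z)=DY(s+\omega)Y(s)^{-1}D^{-1}.
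\]
It is the propagator from $u=0$ to $u=1$ of the linear system with matrix
\begin{equation}\label{gen}
\begin{pmatrix}0&a\\ a^{-1}\omega^2\big(V_\lambda(s+\omega u)-E\big)&0\end{pmatrix}.
\end{equation}
Its $n$th iterate is $DY(s+n\omega)Y(s)^{-1}D^{-1}$, and $Y(s+1)=Y(s)M$. Hence $L(C^{\lambda,E})$ is $\omega$ times the logarithm of the spectral radius of $M$.

For $E=E_\lambda$ we have $M=PR_{\pm1/4}P^{-1}$ with $P\in\SL(2,\R)$. The map $Z(s)=DY(s)PR_{\mp s/4}$ is $1$-periodic, and $C^{\lambda,E_\lambda}=Z(s+\omega)R_{\pm\omega/4}Z(s)^{-1}$. Thus $C^{\lambda,E_\lambda}\in\cE_h$. Since $Y$ is $4$-periodic, the iterates are bounded on $\T^d$, uniformly in $\lambda\in[0,\Lambda]$. By \eqref{par}, the lower left entry of \eqref{gen} tends to $0$ uniformly on the strip of half-width $r$. Therefore $\|C^{\lambda,E_\lambda}-I\|_r\le e^a-1$ for large $k$.

We have $C^{0,E_0}=e^{X_{b_0}}$ with $b_0=\pi^2\omega^2/4a$. Our path is $\Gamma(b_0)$, followed by $C^{\lambda,E_\lambda}$ for $0\le\lambda\le\Lambda$.

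It remains to find $C'$. Take $\lambda=\Lambda$, and let $f_1,f_2$ be the entries of the first row of $YP$. They are real solutions with Wronskian $1$. Variation of constants gives
\[
|\Delta'(E_\Lambda)|=\Big|\int_0^1\big(Y(s)MY(s)^{-1}\big)_{12}\,ds\Big|=\int_0^1(f_1^2+f_2^2)\,ds .
\]
On $[\frac14,\frac34]$ we have $V_\Lambda-E_\Lambda\ge\Lambda^2/4$ for large $\Lambda$. For $s\in[\frac14,\frac12]$, the solution $f_1(s)f_2-f_2(s)f_1$ vanishes at $s$ with derivative $1$. Comparison with $f''=\Lambda^2f/4$ yields
\[
f_1(s)f_2(s+\tfrac14)-f_2(s)f_1(s+\tfrac14)\ge\tfrac2\Lambda\sinh\tfrac\Lambda8 .
\]
The left side is at most the mean of the values of $f_1^2+f_2^2$ at $s$ and $s+\frac14$. Integrating, we get $|\Delta'(E_\Lambda)|\ge\Lambda^{-1}\sinh(\Lambda/8)\ge e^{\Lambda/9}$.

All zeros of $\Delta$ lie in $[E_\Lambda,\infty)$. Hence its Hadamard product gives $|\Delta(E_\Lambda-t)|\ge t|\Delta'(E_\Lambda)|$ for $t>0$. Take $t=e^{-\Lambda/18}$ and $C'=C^{\Lambda,E_\Lambda-t}$. For large $k$,
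\[
L(C')\ge\omega\log\big(\tfrac12e^{\Lambda/18}\big)\ge\tfrac1{20}\Lambda^{-\sigma},\qquad\|C'-C^1\|_0=O(\omega^2t/a)\le t/K .
\]
Finally, $\phi(t)=o(\Lambda^{-\sigma})$ because $\sigma<\sigma(\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}

Fix $A^*\in\cE_h$. For $0<\rho\le1$, put $w(t)=(1-t/\rho)/\phi(t)$ on $(0,\rho)$ and $w=0$ elsewhere. Define
\[
\Phi(A)=\sup_BL(B)\,w(\|B-A\|_0),
\]
where $B$ runs over all continuous cocycles. Since $w$ is lower semicontinuous, so is $\Phi$. The iterates of $A^*$ are bounded and $t/\phi(t)\to0$. By Lemma \ref{lyap}, we can therefore fix $\rho$ so that $\Phi(A^*)<1$.

For each $K$, the function $\Phi$ is $C^0$-continuous on the set of cocycles with $\sup_n\|A_n\|_0\le K$. Indeed, let $A,A'$ be two of them, and put $t=\|B-A\|_0$ and $t'=\|B-A'\|_0$. Lemma \ref{lyap} gives
\[
L(B)\,|w(t)-w(t')|\le K\min(t,t')\,|w(t)-w(t')| .
\]
The right side tends to $0$ uniformly as $|t-t'|\to0$, because $w$ is continuous on $(0,\infty)$, vanishes on $[\rho,\infty)$, and satisfies $tw(t)\to0$ at $0$.

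Let $\mathcal X_0=\{A\in\cE_h:\Phi(A)<1\}$, and let $\mathcal X$ be its closure in $\cO_h$. Then $\mathcal X$ is a Baire space, it contains $A^*$, and $\Phi\le1$ on it. Consider the open sets
\[
\mathcal U_j=\{A:\ L(B)w(\|B-A\|_0)>1-\tfrac1j\text{ for some $B$ with }0<\|B-A\|_0<\tfrac1j\}.
\]
We claim that each $\mathcal U_j\cap\mathcal X$ is dense in $\mathcal X$.

Let $A=Z(\cdot+\alpha)R_\theta Z^{-1}\in\mathcal X_0$. By the continuity just proved, we stay in $\mathcal X_0$ if we replace $\theta$ by a number $\langle k,\alpha\rangle$ close enough to it modulo $1$. Replacing $Z(z)$ by $Z(z)R_{\langle k,z\rangle}$, we may thus assume that $A=Z(\cdot+\alpha)Z^{-1}$.

Choose $c$ with $\max(\Phi(A),1-\frac1j)<c<1$. The function $w$ is uniformly continuous on $[\frac1{2j},\infty)$, and $L$ is bounded on bounded sets. Hence every $A'$ sufficiently $C^0$-close to $A$ satisfies
\begin{equation}\label{far}
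\sup\{L(B)w(\|B-A'\|_0):\|B-A'\|_0\ge\tfrac1j\}<c .
\end{equation}

Apply Proposition \ref{path} with $K\ge\max(\|Z\|_0^2,2/\rho)$, and put $A^u=Z(\cdot+\alpha)C^uZ^{-1}\in\cE_h$. For suitable $r$ and $\delta$, this path stays in any prescribed neighbourhood of $A$, and \eqref{far} holds along it. Its iterates are uniformly bounded, so $\Phi(A^u)$ is continuous in $u$. We have $\Phi(A^0)<c$. The cocycle $B=Z(\cdot+\alpha)C'Z^{-1}$ satisfies $0<\|B-A^1\|_0\le t\le\rho/2$ and $L(B)>2\phi(t)$, whence $\Phi(A^1)>1$. So $\Phi(A^u)=c$ for some $u$. This $A^u$ lies in $\mathcal X_0$, and by \eqref{far} it lies in $\mathcal U_j$. The claim follows.

Now choose $r_j\uparrow h$. Let $\mathcal V_j$ be the set of $A\in\cO_h$ that have an analytic conjugate within $1/j$ of a constant rotation in the norm $\|\cdot\|_{r_j}$. It is open and contains $\mathcal X_0$. By Baire's theorem, $\mathcal X\cap\bigcap_j(\mathcal U_j\cap\mathcal V_j)$ is dense in $\mathcal X$, so it accumulates at $A^*$.

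Let $A$ be an element of this set. Since $A$ lies in every $\mathcal V_j$, it is almost reducible and belongs to $\cS_h$, and so $L(A)=0$. The upper limit in \eqref{exact} is at most $1$ because $\Phi(A)\le1$. It is at least $1$ because $A$ lies in every $\mathcal U_j$. \qed

\section{Growth of subcritical cocycles}

In this section $d=1$ and $A\in\cS_h$. For $0\le r<h$ and $\eta>0$, put
\[
G_r(\eta)=\log\sup_{m\in\Z}e^{-\eta|m|}\|A_m\|_r\in[0,\infty).
\]
This quantity is nondecreasing in $r$ and nonincreasing in $\eta$. Note that $\|A_{-m}\|_r=\|A_m\|_r$. We write $z=x+iy$.

\subsection{Flat metrics}

We use Donaldson's theorem \cite[Theorem 1]{Do} in complex dimension one. It states that, on a holomorphic vector bundle over a compact Riemann surface with nonempty boundary, every smooth Hermitian metric given over the boundary extends uniquely to a flat Hermitian metric. On a simply connected domain a flat metric has the form $W^*W$, where $W$ is holomorphic, invertible, and unique up to a constant unitary factor on the left.

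Apply this to the bundle over an annulus defined by the identification $(z,v)\sim(z+\tau,T(z)v)$. We obtain the following.

\begin{Proposition}\label{flat}
Let $\tau\in\R\setminus\{0\}$, and let $T$ be holomorphic and $\SL(2,\C)$-valued near the strip $|y|\le r$. Let $H$ be a smooth positive definite matrix function on the lines $y=\pm r$, with $T(z)^*H(z+\tau)T(z)=H(z)$. Then there are a holomorphic map $W:\{|y|<r\}\to\mathrm{GL}(2,\C)$ and a constant unitary matrix $U$ such that
\[
W(z+\tau)T(z)=UW(z),
\]
and $W^*W$ extends smoothly to the boundary with values $H$. These conditions determine $W^*W$.
\end{Proposition}

\subsection{One renormalization step}

\begin{Lemma}\label{step}
For each $r_0<h$ there is $c\ge\pi$ with the following property. Let $q=q_n<Q=q_{n+1}$, $0\le s<r\le r_0$ and $\eta>0$, and put $\gamma=c(1+\eta qQ)$. If
\[
e^{\gamma-\pi(r-s)Q}\le\mu\le1/q,
\]
then
\[
G_s(\mu/Q)\le G_r(\eta)+\gamma+\log(1/\mu).
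\]
\end{Lemma}

\begin{proof}
Put $G=G_r(\eta)$, $\gamma_0=1+\eta qQ$ and $\delta=r-s$. The hypothesis implies $\delta Q\ge1$. Implied constants depend only on $r_0$. The numbers $\tau=q\alpha-p_n$ and $\tau'=Q\alpha-p_{n+1}$ have opposite signs, and they satisfy
\[
\tfrac1{2Q}<|\tau|<\tfrac1Q,\qquad|\tau'|<|\tau|,\qquad Q\tau-q\tau'=\operatorname{sgn}\tau .
\]

\smallskip
\emph{Step 1: making $A_q$ constant.} On the lines $y=\pm r$ define the norms
\[
N_z(v)=\sup_{m\in\Z}e^{-\eta|m|}\|A_m(z)v\| .
\]
They are $1$-periodic in $z$. They are also continuous in $z$, since by subcriticality only finitely many $m$ matter. Moreover,
\begin{equation}\label{N}
\|v\|\le N_z(v)\le e^G\|v\|,\qquad e^{-\eta|m|}\le\frac{N_{z+m\alpha}(A_m(z)v)}{N_z(v)}\le e^{\eta|m|}.
\end{equation}
John's theorem and a partition of unity give a smooth $1$-periodic Hermitian matrix function $H_0$ with $\frac14N_z(v)^2\le\langle H_0(z)v,v\rangle\le4N_z(v)^2$. Take a smooth $\chi\ge0$ supported in $[-|\tau|,|\tau|]$ with $\sum_j\chi(x+j\tau)=1$, and set
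\[
H(z)=\sum_{j\in\Z}\chi(x+j\tau)\,A_{jq}(z)^*H_0(z+j\tau)A_{jq}(z).
\]
Then $A_q(z)^*H(z+\tau)A_q(z)=H(z)$. Only indices with $|j|\le1+2Q|x|$ contribute to the sum, so \eqref{N} gives
\begin{equation}\label{HN}
\Big|\log\frac{\langle H(z)v,v\rangle^{1/2}}{N_z(v)}\Big|\le2\gamma_0(1+|x|).
\end{equation}
Let $W$ and $U$ be given by Proposition \ref{flat} with $T=A_q$. Multiplying $W$ by a constant unitary matrix, we may assume that $U=\diag(u_1,u_2)$. Write $u_1/u_2=e^{2\pi i\xi}$ with $|\xi|\le\frac12$.

The functions $\log\|W\|-G$ and $\log\|W^{-1}\|$ are subharmonic. By the functional equation for $W$, they grow at most linearly in $|x|$. By \eqref{N} and \eqref{HN}, on the boundary they are bounded above by the harmonic function $2\gamma_0(2+x^2+r^2-y^2)$. The maximum principle gives
\begin{equation}\label{W}
\|W(z)\|\le e^{G+O(\gamma_0)},\qquad\|W(z)^{-1}\|\le e^{O(\gamma_0)}\qquad(|x|\le2).
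\end{equation}

\smallskip
\emph{Step 2: the second generator.} Put $M(z)=W(z+\tau')A_Q(z)W(z)^{-1}$. From the identity $A_Q(z+\tau)A_q(z)=A_q(z+\tau')A_Q(z)$ we get
\begin{equation}\label{tw}
M(z+\tau)=UM(z)U^{-1}.
\end{equation}
Thus $\log\|M\|$ is subharmonic and $\tau$-periodic. On the boundary, $\|M(z)\|$ is the norm of $A_Q(z)$ from the metric $H(z)$ to the metric $H(z+\tau')$. For $|x|\le|\tau|$ this norm is at most $e^{O(\gamma_0)}$, by \eqref{N} and \eqref{HN}. Hence $\|M\|\le e^{O(\gamma_0)}$ on the whole strip. This bound does not involve $G$.

Let $M_\ell$ denote the iterates of $M$ over the translation by $\tau'$. Given $m\ge0$, choose $l\in\Z$ so that $x_m=m\alpha-l$ satisfies $|x_m|\le1$ and $x_m\tau\le0$. Write $(m,l)=j(q,p_n)+\ell(Q,p_{n+1})$ with $j,\ell\in\Z$. Then $x_m=j\tau+\ell\tau'$ and $m\tau-qx_m=\ell\operatorname{sgn}\tau$. Therefore $\ell=m|\tau|+q|x_m|$. Since $A_m(z)=A_{jq}(z+\ell\tau')A_{\ell Q}(z)$, we obtain
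\begin{equation}\label{dec}
A_m(z)=W(z+x_m)^{-1}U^jM_\ell(z)W(z),\qquad m|\tau|\le\ell\le m/Q+q .
\end{equation}
In particular, subcriticality gives $\liminf\frac1\ell\log\|M_\ell(z)\|\le0$ for $|x|\le1$ and $|y|\le s$.

\smallskip
\emph{Step 3: Fourier expansion.} By \eqref{tw}, each entry of $M$ is a series
\[
\sum_{k\in\Z}c_ke^{2\pi i(k+\xi')z/\tau},
\]
where $\xi'=0$ on the diagonal, $\xi'=\xi$ above it and $\xi'=-\xi$ below it. On $|y|\le s$, the $k$th term has modulus at most $e^{O(\gamma_0)-2\pi\delta Q|k+\xi'|}$. Let $M^0$ consist of the terms with $k=0$. There is $\gamma_1=O(\gamma_0)$ such that, on $|y|\le s$, the off-diagonal entries of $M^0$ are bounded by $a$ and $\|M-M^0\|\le b$, where
\[
a=e^{\gamma_1-2\pi\delta Q|\xi|},\qquad b=e^{\gamma_1-2\pi\delta Q(1-|\xi|)}.
\]
We have $b\le a$ and $\sqrt{ab}=e^{\gamma_1-\pi\delta Q}$. The latter is at most $\mu/18$ if $c$ is large enough.

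The unitary matrices $D(x)=\diag(e^{2\pi i\xi x/\tau},1)$ satisfy $M^0(x+iy)=D(x)M^0(iy)D(x)^{-1}$. So, for fixed $y$, all the matrices $D(x+\tau')^{-1}M(x+iy)D(x)$ are within $b$ of the single matrix $D(\tau')^{-1}M^0(iy)$. Lemma \ref{la}, applied with $\mu/18$, gives
\[
\|M_\ell(z)\|\le e^{O(\gamma_0)}\mu^{-1}e^{\mu\ell}\qquad(|x|\le1,\ |y|\le s).
\]
Combine this with \eqref{W}, \eqref{dec} and $\mu q\le1$. We get $\|A_m\|_s\le e^{G+O(\gamma_0)}\mu^{-1}e^{\mu m/Q}$, as required.
\end{proof}

\subsection{Iteration}

\begin{Proposition}\label{growth}
The following estimates hold for large $n$, uniformly in $\eta$.
\begin{enumerate}
\item If $s\ge0$ and $0<b<\pi(h-s)$, then
\[
G_s(\eta)\le\log(1/\eta)+o(q_n)\qquad\text{for }e^{-bq_n}\le\eta\le1 .
\]
\item If $0<b<\pi h$, then there are $s\in(0,b]$ and $c>0$ such that
\[
G_0(\eta)\le\log(1/\eta)+o(q_n)+c\,q_nq_{n+1}e^{-bq_n}\qquad\text{for }e^{-sq_{n+1}}\le\eta\le\frac1{q_nq_{n+1}}.
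\]
\end{enumerate}
\end{Proposition}

\begin{proof}
We first show that
\begin{equation}\label{oq}
G_r(q_n^{-2})=o(q_n)\qquad\text{for every }r<h .
\end{equation}
Fix $r_0\in(r,h)$. Choose $n_0$ large, with $\sum_{n\ge n_0}q_n^{-1/2}<r_0-r$, and put $s_n=r_0-\sum_{n_0\le j<n}q_j^{-1/2}$. Apply Lemma \ref{step} to the strips $s_{n+1}<s_n$, with $\eta=q^{-2}$ and $\mu=1/Q$. This is allowed because $\gamma\le2cQ/q$, and hence $\gamma-\pi Q/\sqrt q\le-\sqrt Q\le-\log Q$ for large $q$. We obtain
\[
G_{s_{n+1}}(q_{n+1}^{-2})\le G_{s_n}(q_n^{-2})+2c\,q_{n+1}/q_n+\log q_{n+1}.
\]
The increment is $o(q_{n+1})$, and $\sum_{j\le n}q_j\le4q_n$. Summing over $n$ proves \eqref{oq}.

(1) For $\eta\ge q_n^{-2}$, use \eqref{oq}. For smaller $\eta$, choose $r<h$ with $b<\pi(r-s)$. Apply Lemma \ref{step} to the pair $q_{n-1}<q_n$, with input rate $q_{n-1}^{-2}$ and $\mu=\eta q_n$. Here $\gamma=o(q_n)$, so $\mu$ is admissible. The estimate follows from \eqref{oq}.

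(2) Choose $s\in(0,b]$ with $b<\pi(h-s)$. Put $q=q_n$, $Q=q_{n+1}$ and $\eta_0=\max(e^{-bq},1/qQ)$. By (1), $G_s(\eta_0)\le\log(qQ)+o(q)$. Apply Lemma \ref{step} to the strips $0<s$, with input rate $\eta_0$ and $\mu=\eta Q$. Now $\gamma\le c(2+qQe^{-bq})=o(Q)$, so $\mu$ is admissible. We obtain
\[
G_0(\eta)\le\log(qQ)+o(q)+\gamma+\log(1/\eta)-\log Q ,
\]
which is the claim.
\end{proof}

\section{Optimal H\"older continuity}

\subsection{Upper bounds}

\begin{proof}[Proof of Theorem \ref{sharp}(2) and (3)]
By Lemma \ref{lyap},
\begin{equation}\label{LG}
L(B)\le\eta+\epsilon\,e^{G_0(\eta)}\qquad\text{for all }\eta>0 .
\end{equation}

(2) Choose $b\in(\beta,\pi h)$, so that $q_nq_{n+1}\le e^{bq_n}$ for large $n$. Take $s$ from Proposition \ref{growth}(2). Given a small $\eta$, choose $n$ with $e^{-sq_{n+1}}\le\eta\le e^{-sq_n}$. Use part (2) of that proposition if $\eta\le1/q_nq_{n+1}$, and part (1) otherwise. In both cases
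\[
G_0(\eta)\le\log(1/\eta)+o(q_n)=(1+o(1))\log(1/\eta).
\]
Now take $\eta=\sqrt\epsilon$ in \eqref{LG}.

(3) Fix $0<b<\pi h$ and $\beta'>\beta$, and take $s$ and $c$ from Proposition \ref{growth}(2). Put $T=\log(1/\epsilon)$. Choose consecutive denominators $q<Q$ with
\[
c\,e^{(\beta'-b)q}\le T/4<c\,e^{(\beta'-b)Q}.
\]
For large $T$ we have $q=O(\log T)$ and $qQ\le e^{\beta'q}=T^{O(1)}$.

If $bQ\le T/2$, take $\eta=e^{-bQ}=O(T^{-b/(\beta'-b)})$. Proposition \ref{growth}(1) gives $G_0(\eta)\le2T/3$. If $bQ>T/2$, take $\eta=e^{-sT/2b}$, which lies in $[e^{-sQ},1/qQ]$. Proposition \ref{growth}(2) gives $G_0(\eta)\le T/2+o(T)+T/4$.

In both cases \eqref{LG} yields $L(B)=O(T^{-b/(\beta'-b)})$. Finally, let $b\uparrow\pi h$ and $\beta'\downarrow\beta$.
\end{proof}

\subsection{Density of reducible cocycles}

Fix $A\in\cS_h$ and $0<r<r_1<r_2<r_3<h$, and let $Q=q_n\to\infty$. The conjugacies and the maps $F,Y$ below are real on $\R$.

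\begin{Lemma}\label{frame}
There is a $1$-periodic holomorphic $\SL(2,\C)$-valued map $Z$ with $\|Z\|_{r_2}\le e^{o(Q)}$ such that
\[
Z(\cdot+\alpha)^{-1}AZ=R_\theta e^F,\qquad\theta\in\R,\quad\|F\|_{r_2}=O(Q^{-3}).
\]
\end{Lemma}

\begin{proof}
Put $\eta=Q^{-3}$. On the lines $y=\pm r_3$, set $H=\sum_{m\in\Z}e^{-4\eta|m|}A_m^*A_m$. By Proposition \ref{growth}(1), $I\le H\le e^{o(Q)}I$. Also
\[
e^{-4\eta}H\le A^*H(\cdot+\alpha)A\le e^{4\eta}H .
\]
Apply Proposition \ref{flat} with $\tau=1$ and $T=I$, and put $M=W(\cdot+\alpha)AW^{-1}$. The functions $\|W^{\pm1}\|$ and $\|M^{\pm1}\|$ are $1$-periodic and subharmonic. Hence $\|W^{\pm1}\|\le e^{o(Q)}$ and $\|M^{\pm1}\|\le e^{2\eta}$ throughout the strip.

Since $H(\bar z)=\overline{H(z)}$, uniqueness shows that $\overline{W(\bar z)}$ and $W(z)$ differ by a constant unitary factor. Normalize $W(0)$ to be positive definite. It is then real, so this factor is $I$. Thus $W$ is real on $\R$, with positive determinant, and $U=R_\vartheta$ for some $|\vartheta|\le\frac12$. Dividing $W$ by the periodic function $\sqrt{\det W}$, we may assume that $\det W=1$. The bounds above persist.

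Now $M(0)=R+O(\eta)$ for some rotation $R$. For each unit vector $v\in\C^2$, the holomorphic function $f(z)=\langle R^{-1}M(z)v,v\rangle$ satisfies $\Re f\le e^{2\eta}$ and $f(0)=1+O(\eta)$. By the Borel--Carath\'eodory inequality, $f=1+O(\eta)$ on $|x|\le1$, $|y|\le r_2$. Hence $M=R+O(\eta)$ there. The map $Z(z)=W(z)^{-1}R_{\vartheta z}$ is $1$-periodic and has the required properties.
\end{proof}

The next lemma is proved in the appendix.

\begin{Lemma}\label{elim}
Let $\|F\|_{r_2}=O(Q^{-3})$, with $Q$ large. There are a $1$-periodic traceless holomorphic $Y$ with $\|Y\|_{r_1}\le1$, an integer $k$ and a matrix $X\in\mathrm{sl}(2,\R)$ such that $F^0(z)=R_{kz/2}XR_{-kz/2}$ satisfies $\|F^0\|_r\le1$ and
\[
\big\|e^{-Y(\cdot+\alpha)}R_\theta e^Fe^Y-R_\theta e^{F^0}\big\|_r=O(e^{-\pi(r_1-r)Q}).
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Put $Z_1=Ze^Y$ and $C=R_{\theta-k\alpha/2}e^X$. For every real $\psi$,
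\begin{equation}\label{red}
R_{\theta+\psi}e^{F^0(z)}=R_{k(z+\alpha)/2}\,R_\psi C\,R_{-kz/2}.
\end{equation}
On the real line, therefore, $A$ is conjugate to $C+O(e^{-\pi(r_1-r)Q})$. Since $A$ grows subexponentially, Corollary \ref{ell} gives $\psi=O(e^{-\pi(r_1-r)Q/2})$ such that $R_\psi C$ is elliptic. The cocycle
\[
A'=Z_1(\cdot+\alpha)R_{\theta+\psi}e^{F^0}Z_1^{-1}
\]
belongs to $\cE_{r_1}$ by \eqref{red}. It satisfies $\|A'-A\|_r\le e^{o(Q)-\pi(r_1-r)Q/2}\to0$.

It remains to approximate the conjugacy $P$ that reduces $A'$ to a rotation by entire conjugacies. Let $X_N$ be the Fourier partial sums of the $1$-periodic map $(\partial_zP)P^{-1}$. Solve $\partial_zP_N=X_NP_N$ with $P_N(0)=P(0)$. Then $P_N$ is entire, and $P_N\to P$ locally uniformly on $|y|<r_1$. Moreover $P_N(z+1)=\pm P_N(z)e^{J_N}$, where $J_N\to0$ in $\mathrm{sl}(2,\R)$. The maps $P_N(z)e^{-zJ_N}$ are periodic up to sign and converge to $P$. So $A'$ is a $\|\cdot\|_r$-limit of elements of $\cE_h$. Since $r<h$ was arbitrary, $A\in\overline{\cE_h}$.
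\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $A\in\cS_h$. Clearly $\kappa(A)\ge0$. If $\beta<\pi h$, then $\kappa(A)\ge\frac12$ by Theorem \ref{sharp}(2).

To see that $\kappa(A)\le1$, let $\epsilon>0$. By Theorem \ref{sharp}(1) and the density of $\Z\alpha$ in $\T$, there is $A'=Z(\cdot+\alpha)Z^{-1}$ with $\|A'-A\|_0\le\epsilon$. Let $\Pi(x)$ be the orthogonal projection onto the line spanned by $Z(x)e_1$, and put $B=A'e^{\epsilon(2\Pi-I)}$. Then $B_n(x)Z(x)e_1=e^{n\epsilon}Z(x+n\alpha)e_1$. So $L(B)\ge\epsilon$, while $\|B-A\|_0=O(\epsilon)$. Hence $\kappa(A)\le1$.

For the density, note that \eqref{exact} implies $\kappa(A)=\kappa$ whenever $\log\phi(t)/\log t\to\kappa$. For $\kappa=1$, $\kappa=\frac12$ and $\kappa=0$, take respectively
\[
\phi(t)=t\log(e/t),\qquad\phi(t)=\frac{\sqrt t}{\log(e/t)},\qquad\phi(t)=e^{-\sqrt{\log(1/t)}}.
\]
For all other $\kappa$, take $\phi(t)=t^\kappa$. These moduli satisfy (P) when $\kappa\ge\frac12$. They all have $\sigma(\phi)=\infty$, so they satisfy (H) when $\beta\ge\pi h$. Theorem \ref{moduli} and Theorem \ref{sharp}(1) finish the proof. \qed

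\subsection{Proof of Corollary \ref{dioph}}

Let $A\in\mathcal{AR}_\alpha\setminus\mathcal{UH}_\alpha$, and conjugate it close to a constant. The Diophantine KAM result \cite[Proposition 4.2]{KXZ} then provides $h'>0$, a bounded sequence of constants $C_j\in\SL(2,\R)$ and real analytic conjugacies $Z_j$ such that
\[
Z_j(\cdot+\alpha)^{-1}AZ_j=C_je^{F_j},\qquad\|Z_j\|_{h'}^6\|F_j\|_{h'}\to0 .
\]
Put $b_j=\|F_j\|_{h'}+j^{-1}\|Z_j\|_{h'}^{-6}$. By Corollary \ref{ell}, $R_{\psi_j}C_j$ is elliptic for some $\psi_j=O(\sqrt{b_j})$. The cocycles $Z_j(\cdot+\alpha)R_{\psi_j}C_jZ_j^{-1}\in\cE_{h'}$ converge to $A$ in $\cO_{h'}$. Now apply Theorem \ref{moduli}. \qed

\section{Exact exponents for Schr\"odinger operators}

We need two lemmas. The first is a variant of the reduction to Schr\"odinger form in \cite{AJ11}. Let $\mathcal A$ be the real Banach algebra of $1$-periodic functions that are continuous on $|y|\le r$, holomorphic inside, and real on $\R$.

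\begin{Lemma}\label{form}
Let $V$ be holomorphic near $|y|\le r$, and suppose that $v=E-V\not\equiv0$. Every cocycle in $\SL(2,\mathcal A)$ close enough to $S=S_E^V$ is conjugate, by an element of $\SL(2,\mathcal A)$, to some $S_E^{V'}$ with $\|V'-V\|_r$ small.
\end{Lemma}

\begin{proof}
Let $E_{ij}$ be the matrix units, and put $J=\diag(1,-1)$. The map
\[
(Y,u)\mapsto\log\big(S^{-1}e^{-Y(\cdot+\alpha)}S_E^{V+u}e^Y\big)
\]
sends a neighbourhood of $0$ in $\mathrm{sl}(2,\mathcal A)\times\mathcal A$ to $\mathrm{sl}(2,\mathcal A)$. Its derivative at $0$ is $Y-S^{-1}Y(\cdot+\alpha)S+uE_{21}$. By Graves' open mapping theorem, it suffices to show that this derivative is onto.

Its range contains $\mathcal AE_{21}$. It also contains $\mathcal AE_{12}$, because $S^{-1}E_{12}S=-E_{21}$. Modulo off-diagonal matrices, $S^{-1}E_{21}S\equiv vJ$ and $S^{-1}JS\equiv-J$. Consider the space of those $f$ for which $fJ$ lies in the range. It contains $v\mathcal A$ and all functions $g+g(\cdot+\alpha)$. So it is invariant under translation by $\alpha$, and contains $v(\cdot+j\alpha)\mathcal A$ for all $j\ge0$.

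The function $v$ has finitely many zeros modulo $1$ in the closed strip. Hence, for some $j$, the functions $v$ and $v(\cdot+j\alpha)$ have no common zero there. They then generate $\mathcal A$ as an ideal, and the derivative is onto.
\end{proof}

\begin{Lemma}\label{energy}
If $\|B-S_E^V\|_0\le\epsilon$, then $L(B)\le(1+4\|S_E^V\|_0)\,L_V(E+i\epsilon)$.
\end{Lemma}

\begin{proof}
Write $S=S_E^V$. Let $m$ be the continuous Weyl function with values in the upper half-plane, so that $m(x+\alpha)=E+i\epsilon-V(x)-1/m(x)$. Put $n=m-i\epsilon$. Then $n(x+\alpha)=S(x)\cdot m(x)$ under the M\"obius action, and $\Im n(x+\alpha)=\Im m(x)/|m(x)|^2$. Consequently
\[
L_V(E+i\epsilon)=\int\log|m|=\frac12\int\log\frac{\Im m}{\Im n}=\frac12\int\log\Big(1+\frac\epsilon{\Im n}\Big).
\]
The matrix $P=(\Im m)^{-1/2}\left(\begin{smallmatrix}\Im m&\Re m\\0&1\end{smallmatrix}\right)$ maps $i$ to $m$. It satisfies
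\[
\|P(x)\|^2\le\frac{1+|m(x)|^2}{\Im m(x)}\le\frac1{\Im n(x)}+\frac1{\Im n(x+\alpha)}.
\]
The matrix $P(x+\alpha)^{-1}S(x)P(x)$ maps $i$ to $i\,(\Im n/\Im m)(x+\alpha)$. Its norm is therefore $(\Im m/\Im n)^{1/2}(x+\alpha)$. Also $\|P^{-1}S^{-1}BP\|\le1+\|S\|_0\,\epsilon\|P\|^2$. Multiply these two bounds, take logarithms and integrate, using $\log(1+Kt)\le K\log(1+t)$ for $K\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schr}]
If $V\equiv E$, first add a small constant to $V$. The cocycle remains constant and elliptic. By Theorem \ref{main} and Lemma \ref{form}, there is $V'$ arbitrarily close to $V$ such that $S'=S_E^{V'}$ lies in $\cS_r$ and $\kappa(S')=\kappa$. Here we use that $\kappa(\cdot)$ is invariant under continuous conjugacies.

Put $\ell(\epsilon)=L_{V'}(E+i\epsilon)$. By Lemma \ref{energy},
\begin{equation}\label{no}
\ell(\epsilon)=O(\epsilon^{\kappa'})\quad\text{fails for every }\kappa'>\kappa .
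\end{equation}
By the Thouless formula, $\ell(\epsilon)$ is the Poisson integral of $L_{V'}|_\R$ at $E+i\epsilon$. Since $L_{V'}(E)=0$, the same formula gives
\[
\ell(\epsilon)=\frac12\int\log\Big(1+\frac{\epsilon^2}{(E'-E)^2}\Big)\,dN_{V'}(E').
\]
Let $0<\kappa'<1$. These two representations show that each of the bounds
\[
L_{V'}(E+t)=O(|t|^{\kappa'}),\qquad N_{V'}(E+t)-N_{V'}(E-t)=O(t^{\kappa'})
\]
implies $\ell(\epsilon)=O(\epsilon^{\kappa'})$. By \eqref{no}, both lower limits in the theorem are at most $\kappa$.

Conversely, for $0<\kappa'<\kappa$ the first bound holds by the definition of $\kappa(S')$. The second then follows from $N_{V'}(E+\epsilon)-N_{V'}(E-\epsilon)\le3\ell(\epsilon)$.
\end{proof}

\section{Appendix: proof of Lemma \ref{elim}}

Change basis unitarily so that $R_\theta=\diag(e^{2\pi i\theta},e^{-2\pi i\theta})$ and $\mathrm{sl}(2,\R)$ becomes $\mathrm{su}(1,1)$. We use the Banach algebra norm $|F|=\sum_k\|\widehat F(k)\|e^{2\pi r_1|k|}$. By hypothesis, $|F|=O(Q^{-3})$.

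The operator $\mathcal LY=Y-R_{-\theta}Y(\cdot+\alpha)R_\theta$ multiplies the $k$th Fourier coefficient of an entry of $Y$ by $1-e^{2\pi i(k\alpha+j\theta)}$. Here $j=0$ on the diagonal, $j=-2$ above it and $j=2$ below it. Call a coefficient \emph{resonant} if $\|k\alpha+j\theta\|_\T<1/4Q$, and let $\Pi$ be the projection that deletes the resonant coefficients. It preserves $\mathrm{su}(1,1)$-valued maps, and $\mathcal L^{-1}$ has norm $O(Q)$ on its range.

Write
\[
e^{-Y(\cdot+\alpha)}R_\theta e^Fe^Y=R_\theta\exp\big(F+\mathcal LY+\mathcal N(Y)\big).
\]
On the ball $|Y|\le Q^{-3/2}$, the Baker--Campbell--Hausdorff formula shows that $|\mathcal N(Y)|=O(Q^{-3})$ and that $\mathcal N$ has Lipschitz constant $O(Q^{-3/2})$. Hence $Y\mapsto-\mathcal L^{-1}\Pi(F+\mathcal N(Y))$ is a contraction of this ball within the range of $\Pi$. At its fixed point, $F'=F+\mathcal LY+\mathcal N(Y)$ has only resonant coefficients, and $|F'|=O(Q^{-3})$.

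For $0<|k|<Q=q_n$ we have $\|k\alpha\|_\T\ge\|q_{n-1}\alpha\|_\T>1/2Q$. So two resonant indices in the same entry differ by at least $Q$. The truncation of $F'$ to $|k|<Q/2$ therefore has the form
\[
F^0(z)=\begin{pmatrix}it&\nu e^{2\pi ikz}\\ \bar\nu e^{-2\pi ikz}&-it\end{pmatrix}=R_{kz/2}F^0(0)R_{-kz/2},
\]
possibly with $\nu=0$. Finally, $\|F'-F^0\|_r\le|F'|\,e^{-\pi(r_1-r)Q}$. \qed

\end{document}
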